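# Damping of the scissors mode of a Fermi gas beyond the method of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the limiting damping laws of the scissors mode of a classical two-component gas from the full linearized Boltzmann equation. Near the collisionless limit the oscillation is not exponentially damped. The known rate $1/4\tau$ is only the initial slope of its envelope, and at unitarity the lifetime is at least $7/6$ of the corresponding value. For rationally independent trap frequencies the logarithm of the envelope approaches $-\frac34(360\sqrt3\,t/\pi\tau_u)^{1/3}$, where $\tau_u$ is the relaxation time at unitarity. In other anisotropic traps the decay is algebraic, and we determine the exponent, which is 4 for $\omega_x=2\omega_y$. We also derive the hydrodynamic damping coefficient without a physical cutoff, and show that second-order moments overestimate the relaxation rate at every coupling strength.

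## I. Introduction

Shape oscillations of a trapped gas are a sensitive probe of the collisions between its atoms. The scissors mode [1] is particularly useful, since its single hydrodynamic frequency splits into two when collisions become rare. This crossover was observed in $^6$Li [2]. Bruun and Smith [3] described it with four phase-space moments and one relaxation time $\tau$. They found a damping rate proportional to $\tau$ in the hydrodynamic limit and equal to $1/4\tau$ in the collisionless limit, and stated that the latter is exact.

Later work added Pauli blocking and medium effects [4,5]. Simulations showed that second-order moments overestimate the effect of collisions [6], and the scissors calculation was then extended to fourth order [7]. Kavoulakis, Pethick and Smith [8] had noted that the collisionless modes are infinitely degenerate, and estimated the slowest rate variationally.

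Slow relaxation due to rarely colliding atoms is known in the mathematical literature. It gives stretched-exponential bounds for a uniform gas with soft interactions [9], and algebraic rates for the Landau equation in an isotropic trap [10]. He and Ji [11] recently proved algebraic upper bounds for the Boltzmann equation in an isotropic trap. Such bounds do not determine the decay of a given signal, since the excitation could have too little overlap with the slow states.

In this paper we treat the scissors mode without truncating the moment expansion. The main result is the long-time law (15), for which we prove matching upper and lower bounds. To our knowledge it is new. We also prove the inequality suggested by the simulations of Ref. [6], and derive the leading hydrodynamic damping, previously obtained from cutoff prescriptions [3,12].

## II. Kinetic theory for a classical gas

We consider $N$ atoms, divided equally between two spin states that move together, in a harmonic trap with $\omega_x>\omega_y$. We set $m=kT=1$ and use the coordinates $\mathbf q=(\omega_xx,\omega_yy,\omega_zz)$. The equilibrium distribution is $f^0\propto e^{-A^2/2}$, with $A^2=q^2+p^2$. Averages $\langle\cdot\rangle$, scalar products and norms refer to this distribution, normalized to one. The letters $C,c$ denote positive constants, and $\sim$ means that the ratio tends to one.

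With $f=f^0(1+\Phi)$, the linearized Boltzmann equation is
$$
(\partial_t+L+I)\Phi=0,\qquad L=\sum_j\omega_j(p_j\partial_{q_j}-q_j\partial_{p_j}),\qquad I=e^{-q^2/2}I_0, \tag{1}
$$
$$
I_0\Phi=\big\langle w(v)(\Phi+\Phi_*-\Phi'-\Phi_*')\big\rangle_* . \tag{2}
$$
The average in (2) is over the momentum $\mathbf p_*$ of the collision partner and the direction of the outgoing relative velocity. Here $\mathbf v=\mathbf p-\mathbf p_*$ and $w=n_0\sigma v$, where $n_0$ is the central density per spin state and $\sigma=4\pi a^2/[1+(va/2\hbar)^2]$.

For any $a\ne0$ we have $w\le\kappa/v$, and $w\sim\kappa/v$ at large $v$, with $\kappa=16\pi\hbar^2n_0$. The collision frequency $\nu_0(p)=\langle w\rangle_*$ is positive and bounded, and $\nu_0\sim\kappa/p$ at large $p$. The operator $L$ is anti-Hermitian, while $I$ is bounded, Hermitian and nonnegative.

With $u=p_xp_y$, the relaxation rate of Ref. [3] and its value at unitarity are
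$$
\frac1\tau=\langle u,Iu\rangle=\frac{\langle wv^4\rangle}{120\cdot2^{3/2}},\qquad
\frac1{\tau_u}=\frac{\sqrt2\,\kappa}{15\sqrt\pi}=\frac{4N\hbar^2\omega_x\omega_y\omega_z}{15\pi(kT)^2}. \tag{3}
$$
Limits in $\tau$ are taken at fixed trap frequencies and fixed $mkTa^2/\hbar^2$, so they only rescale $I$.

A sudden small rotation of the trap produces $\Phi\propto q_xq_y$. The normalized scissors signal is therefore
$$
S(t)=\langle q_xq_y,\,e^{-t(L+I)}q_xq_y\rangle .
$$
The four orthonormal functions $q_xq_y$, $q_xp_y$, $q_yp_x$, $u$ span a space invariant under $L$, and $I$ annihilates the first three. Let $Q$ project on the complement of this space. We take the Laplace transform of (1), with $\mathrm{Re}\,s>0$, and eliminate $Q\Phi$ by the projection method [13]. The four remaining coefficients satisfy
$$
sc_1-\omega_yc_2-\omega_xc_3=1,\qquad sc_2+\omega_yc_1-\omega_xc_4=0,
$$
$$
sc_3+\omega_xc_1-\omega_yc_4=0,\qquad (s+\gamma)c_4+\omega_xc_2+\omega_yc_3=0,
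$$
where
$$
\gamma(s)=\frac1\tau-\langle Iu,\psi_s\rangle,\qquad\psi_s=(s+L+QIQ)^{-1}QIu .
$$
With $\omega_h^2=\omega_x^2+\omega_y^2$ and $\omega_\pm=\omega_x\pm\omega_y$, the transform of the signal is
$$
\hat S(s)=\frac{s(s^2+\omega_h^2+s\gamma)}{(s^2+\omega_+^2)(s^2+\omega_-^2)+s\gamma(s^2+\omega_h^2)} . \tag{4}
$$
This is exact. Replacing $\gamma(s)$ by $1/\tau$ in the denominator gives the dispersion relation of Ref. [3].

The equation for $\psi_s$ implies
$$
\mathrm{Re}\,\gamma=\frac1\tau-\mathrm{Re}\,s\,\|\psi_s\|^2-\langle\psi_s,I\psi_s\rangle
=\mathrm{Re}\,s\,\|\psi_s\|^2+\langle u-\psi_s,I(u-\psi_s)\rangle .
$$
Since $Iu$ contains the factor $e^{-q^2/2}$, we have $\psi_s\neq0$. Hence
$$
0<\mathrm{Re}\,\gamma(s)<1/\tau \tag{5}
$$
for all $\mathrm{Re}\,s>0$ and all coupling strengths.

## III. Hydrodynamic limit

Let $\chi_0(\mathbf p)$ be the Chapman–Enskog solution of $I_0\chi_0=u$ [14]. Then $\tau_0=\langle u,\chi_0\rangle$ is the viscosity divided by the central pressure. We show that for $\tau\to0$
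$$
\mathcal T(s)\equiv\frac1{s+\gamma(s)}\sim\tau_H\equiv\frac{4\tau_0}{3\sqrt\pi}\Big(\ln\frac1{\omega_h\tau_0}\Big)^{3/2}. \tag{6}
$$

The elimination above gives $\mathcal T=\langle u,B^{-1}u\rangle$, where $B$ is $s+L+I$ projected on the complement of the first three functions. For a real trial function $\phi$ in this complement,
$$
\mathcal T=2\langle u,\phi\rangle-\langle\phi,I\phi\rangle-s\|\phi\|^2+\langle u-B^\dagger\phi,\,B^{-1}(u-B\phi)\rangle . \tag{7}
$$

We choose $\phi=h(q)e^{q^2/2}\chi(\mathbf p)$. The function $\chi$ is smooth, compactly supported, odd in $p_x$ and in $p_y$, and scales as $\tau_0$. It satisfies $\langle\chi-\chi_0,I_0(\chi-\chi_0)\rangle\le\epsilon\tau_0$. The function $h$ falls linearly from 1 to 0 between $q_0$ and $q_0+1/q_0$, where $q_0e^{q_0^2/2}=1/\omega_h\tau_0$.

The first two terms of (7) equal
$$
\tau_0\,\frac{4\pi q_0^3/3}{(2\pi)^{3/2}}\,[1+O(\epsilon)+o(1)]=\tau_H[1+O(\epsilon)+o(1)].
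$$
Gaussian integration shows that $\|\phi\|^2$, $\|L\phi\|^2$ and $\|(1-h)u\|^2$ are $O(\tau_0q_0^2)$. The remaining part of both residuals in (7) is $hI_0(\chi_0-\chi)$. By the Schwarz inequality, its scalar product with any $\Psi$ is at most $C(\epsilon\tau_H)^{1/2}\langle\Psi,I\Psi\rangle^{1/2}$.

Now $\mathrm{Re}\langle\Psi,B\Psi\rangle=\mathrm{Re}\,s\,\|\Psi\|^2+\langle\Psi,I\Psi\rangle$. At fixed $\mathrm{Re}\,s$, the last two terms of (7) are therefore bounded by
$$
C\epsilon\tau_H+C_\epsilon(1+|s|^2)\tau_H/q_0 .
$$
Since $\epsilon$ is arbitrary, (6) follows.

Equation (4) can be written
$$
\hat S-\frac s{s^2+\omega_h^2}=\frac{4\omega_x^2\omega_y^2\,s\,\mathcal T}{(s^2+\omega_h^2)[(s^2+\omega_h^2)(s+\omega_h^2\mathcal T)-4\omega_x^2\omega_y^2\mathcal T]} .
$$
On the line $\mathrm{Re}\,s=3\omega_h$ we have $|\mathcal T|\le1/3\omega_h$, so the right side is $O(|\mathcal T|/|s|^4)=O(\tau_H/|s|^2)$. We may thus take the limit under the inversion integral. At fixed $t$,
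$$
S(t)=(1-\Gamma t)\cos\omega_ht+\frac\Gamma{\omega_h}\sin\omega_ht+o(\Gamma),\qquad
\Gamma=\frac{2\omega_x^2\omega_y^2}{\omega_h^2}\,\tau_H . \tag{8}
$$
The loss of amplitude per cycle is proportional to $\tau[\ln(1/\omega_h\tau)]^{3/2}$, as the cutoff prescriptions [3,12] suggest. No finite set of moments gives this law, since any truncation makes $\mathcal T$ a rational function of $\tau$.

## IV. Collisionless limit

The normalized functions $b_\pm=(q_x+ip_x)(q_y\pm ip_y)/2$ obey $Lb_\pm=-i\omega_\pm b_\pm$, and $q_xq_y=\mathrm{Re}(b_++b_-)$. We usually omit the index $\pm$.

Let $\Pi$ project on all solutions of $L\Phi=-i\omega\Phi$ that have the parities of $b$ under the reflections $(q_j,p_j)\to-(q_j,p_j)$. Define
$$
\bar I=\Pi I\Pi,\qquad F(t)=\langle b,e^{-t\bar I}b\rangle=\int e^{-\lambda t}\,dM(\lambda). \tag{9}
$$
Here $M(\lambda)=\|E_\lambda b\|^2$, and $E_\lambda$ is the spectral projector of $\bar I$ on $[0,\lambda]$.

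Inserting $e^{i\omega t}e^{-t\bar I}b$ in (1) leaves a residual orthogonal to the kernel of $L+i\omega$, and hence in the closure of its range. For bounded $t/\tau$ the residual therefore equals $\tau^{-1}e^{i\omega t}(L+i\omega)\xi(t/\tau)$ to within $\epsilon/\tau$, with $\xi$ smooth. Subtracting $\tau^{-1}e^{i\omega t}\xi$ from the trial solution reduces the residual to $\epsilon/\tau+O(\tau^{-2})$. The evolution is a contraction, so
$$
S(t)=\tfrac12F_+(t)\cos\omega_+t+\tfrac12F_-(t)\cos\omega_-t+o(1) \tag{10}
$$
as $\tau\to\infty$, uniformly for bounded $t/\tau$.

The initial decay rate is $\langle b,Ib\rangle=1/4\tau$. To see that it does not persist, we use the Schwarz inequality
$$
\int_0^\infty F\,dt\ge\frac{|\langle b,\Phi\rangle|^2}{\langle\Phi,I\Phi\rangle},\qquad \Phi=b[1+\vartheta(A^2-10)],
$$
where $\vartheta$ is real and $\langle b,\Phi\rangle=1$.

The denominator is $\frac14\langle e^{-q^2/2}w|\Delta\Phi|^2\rangle$, with $\Delta\Phi$ the combination in (2). Put $\mathbf P=(\mathbf p+\mathbf p_*)/2$, $E=v^2/4$ and $D_{ij}=v_iv_j-v_i'v_j'$. Then
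$$
2\Delta u=D_{xy},\qquad \Delta(p_ip^2)=D_{ij}P_j,
$$
$$
2\Delta(up^2)=(P^2+E)D_{xy}+2(P_xD_{yj}+P_yD_{xj})P_j\equiv(E+\tfrac72)D_{xy}+Z,
$$
where $Z$ has zero mean over $\mathbf P$. In the collision average, the components of $\mathbf P$ and $\mathbf q$ are independent Gaussians of variance $1/2$. The angular average of $D_{ij}D_{kl}$ is proportional to $\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\frac23\delta_{ij}\delta_{kl}$.

In units of $\langle D_{xy}^2\rangle$, the mean squares of $2\Delta(p_ip^2)$ and $Z$ are thus $20/3$ and $77/6$. Adding the variance $3/2$ of $q^2$ gives 21, and
$$
4\tau\langle\Phi,I\Phi\rangle=[1-\vartheta(5-\bar E)]^2+\vartheta^2(21+\mathrm{Var}\,E).
$$
The mean and variance of $E$ are taken with weight $\sigma E^3e^{-E}$. Minimizing over $\vartheta$ yields
$$
\int_0^\infty F\,dt\ \ge\ 4\tau\Big[1+\frac{(5-\bar E)^2}{21+\mathrm{Var}\,E}\Big]. \tag{11}
$$

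At unitarity $\bar E=\mathrm{Var}\,E=3$, and the bracket is $7/6$. For any $a$ we have $\bar E\le4$, so the bracket exceeds one and $dM$ is not concentrated at a single rate. Jensen's inequality then gives $F(t)>e^{-t/4\tau}$ for all $t>0$.

## V. Decay at long times

Write $q_j+ip_j=A_je^{i\theta_j}$. Let $\bar\nu$ be the time average of $e^{-q^2/2}\nu_0(p)$ along a free orbit, and let $R_\lambda$ be the infimum of $A$ over orbits with $\bar\nu\le\lambda$. We call the trap *resonant* if its three frequencies obey a nontrivial linear relation with integer coefficients.

In a nonresonant trap the phases $\theta_j$ are averaged independently. The part of the orbit with $q^2>A$ is negligible at large $A$, so
$$
\bar\nu\sim\frac\kappa A\prod_jd(A_j),\qquad d(x)=\int_0^{2\pi}\frac{d\theta}{2\pi}e^{-x^2\cos^2\theta/2}\sim\frac{\sqrt{2/\pi}}x .
$$
At fixed large $A$ this is smallest for asymptotically equal $A_j$. Hence
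$$
\min\bar\nu\sim\frac\Lambda{A^4},\qquad R_\lambda\sim\Big(\frac\Lambda\lambda\Big)^{1/4},\qquad\Lambda=\kappa\Big(\frac6\pi\Big)^{3/2}=\frac{90\sqrt3}{\pi\tau_u}. \tag{12}
$$

In a resonant trap the phases fill a translate of a proper subtorus. A generic translate misses the eight points $\theta_j=\pm\pi/2$, so the orbit avoids the center of the cloud. The fraction of time spent within a phase distance $A^{-2}$ of the closest approach is at least a power of $1/A$. Thus $\ln\bar\nu=-\frac12\inf_tq^2+O(\ln A)$, and
$$
R_\lambda^2\sim2\alpha\ln\frac1\lambda,\qquad\frac1\alpha=\max_{\rm orbits}\frac{\inf_tq^2(t)}{A^2}. \tag{13}
$$
Since $q^2$ averages to $A^2/2$, we have $2\le\alpha<\infty$.

We shall prove that in both cases
$$
\ln M(\lambda)\sim-R_\lambda^2/2\qquad(\lambda\to0). \tag{14}
$$
The weight of slow rates in the signal is thus the Boltzmann factor of the lowest orbit that collides so rarely. Laplace's method applied to $F=t\int e^{-\lambda t}M\,d\lambda$ then gives, for both $F_+$ and $F_-$ and any $a\neq0$,
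$$
\boxed{\ \ln F(t)\sim\begin{cases}-\dfrac34\Big(\dfrac{360\sqrt3}{\pi}\,\dfrac t{\tau_u}\Big)^{1/3}&\text{in a nonresonant trap},\\[2ex]-\alpha\ln(t/\tau)&\text{in a resonant trap}.\end{cases}\ } \tag{15}
$$
In particular, there is no slowest damping rate.

### A. Estimates for the collision operator

Write $\bar I=\bar\nu(1-G)$. For $\Phi$ in the range of $\Pi$, the modulus $|\Phi|$ is constant on orbits, and $|G\Phi|\le\hat G|\Phi|$. Here $\bar\nu\hat GU$ is the orbit average of $e^{-q^2/2}\langle w(U'+U_*'+U_*)\rangle_*$. The operator $\bar\nu\hat G$ is symmetric, and $\hat G1=3$.

We need two estimates:
$$
\hat GU_\beta\le\frac{C\,U_\beta}{\beta(1+A^2)},\qquad U_\beta=e^{\beta A^2/2}, \tag{16}
$$
$$
\hat G\tilde U\le\big[\tfrac4{13}+o(1)\big]\tilde U,\qquad\tilde U=e^{A^2/2}(1+A^2)^{-13/2}. \tag{17}
$$
The first holds in any trap, uniformly for $0<\beta\le\beta_0<1$. The second holds in nonresonant traps, with $o(1)$ bounded and vanishing as $A\to\infty$.

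To derive them, introduce $\xi_\pm=(|\mathbf p+\mathbf p_*|\pm v)/2$. The squared outgoing momentum is uniformly distributed between $\xi_-^2$ and $\xi_+^2$. For an isotropic function $U(p)$ this gives
$$
\langle w(U'+U'_*)\rangle_*=\frac{2}{\sqrt{2\pi}\,p}\int_p^\infty\! d\xi_+\!\int_{-p}^p\! d\xi_-\,w(\xi_+-\xi_-)\,e^{(p^2-\xi_+^2-\xi_-^2)/2}\!\int_{|\xi_-|}^{\xi_+}\!2xU(x)\,dx .
$$
The product of $w$ and the inner integral is at most $2\kappa\xi_+\max_{x\le\xi_+}U$. For our two weights at $q=0$, the expression is therefore bounded at bounded $p$, and the region $|\xi_-|>p/2$ is suppressed by $e^{-p^2/8}$. The rest is at most
$$
[1+o(1)]\,\frac{2\kappa}p\int_p^\infty\frac{d\xi}\xi\,e^{(p^2-\xi^2)/2}\int_0^\xi2xU(x)\,dx .
$$
For $U_\beta$ the inner integral is below $2U_\beta(\xi)/\beta$, which gives $CU_\beta(p)/\beta p^3$. For $\tilde U$ it is asymptotic to $2\tilde U(\xi)$, which gives $\frac4{13}(\kappa/p)\tilde U(p)$. The term $\langle wU_*\rangle_*=O(1/(1+p))$ does not change either estimate.

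It remains to average over the orbit. Both weights are at most $e^{\beta q^2/2}$ times their values at $q=0$, with $\beta=1$ for $\tilde U$. Jensen's inequality gives $\bar\nu\ge ce^{-A^2/4}/(1+A)$, so the part of the orbit with $q^2>3A^2/4$ is negligible in (16). Elsewhere $p\ge A/2$, and (16) follows. In a nonresonant trap $\bar\nu\ge c(1+A)^{-4}$, so the part with $q^2>A$ is negligible in (17). Elsewhere $p\sim A$, and (17) follows.

For positive $U,U_1$, a multiplier $g$ and $\varphi\ge0$, the inequality $(\hat G\varphi)^2\le(\hat GU)\,\hat G(\varphi^2/U)$ and symmetry give the Schur bound
$$
\big\langle\bar\nu\,|g\hat G\varphi|^2\,U_1/U\big\rangle\le\sup\Big(|g|^2\frac{\hat GU}U\Big)\,\big\langle\bar\nu\,\varphi^2\,(\hat GU_1)/U\big\rangle . \tag{18}
$$
Define $\|\Phi\|_\beta^2=\langle\bar\nu e^{\beta A^2/2}|\Phi|^2\rangle$. Taking the two weights in (18) to be $U_{(1-\beta)/2}$ and $U_{(1+\beta)/2}$, we obtain
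$$
\|(1+A)\hat G\varphi\|_\beta\le C\,\|\varphi/(1+A)\|_\beta,\qquad|\beta|<1 . \tag{19}
$$

We next show that $G$ is compact and $1-G\ge c$ with respect to $\|\cdot\|_0$. The isotropic analogue is due to He and Ji [11].

By (19), restricting $G$ to $A<A_0$ changes it by $O(1/A_0)$ in norm. On bounded sets the integral kernel of $\nu_0-I_0$ is square integrable, since Carleman's representation [14] and $w\le\kappa/v$ bound it by $C(1+|\ln|\mathbf p-\mathbf p'||)/|\mathbf p-\mathbf p'|$. It can thus be approximated in norm by smooth kernels of finite rank.

The velocity averaging lemma [15] now applies to solutions of $L\Phi=-i\omega\Phi$. It states that if $\mathbf p\cdot\nabla_{\mathbf x}\Phi=h_0+\nabla_{\mathbf p}\cdot\mathbf h$, with $\Phi,h_0,\mathbf h$ bounded in $L^2_{\rm loc}$, then the momentum integrals of $\Phi$ against a smooth compactly supported function are precompact in $L^2_{\rm loc}$. Hence $G$ is compact.

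A null vector of $1-G$ would be a local collision invariant $c_0+\mathbf c_1\cdot\mathbf p+c_2p^2$ obeying $L\Phi=-i\omega\Phi$. The terms cubic in $\mathbf p$, together with parity, give $c_2=0$. The quadratic terms make $\mathbf c_1$ a rigid motion, which by parity is proportional to $(-y,x,0)$. The linear terms give $\nabla c_0=-i\omega\mathbf c_1$, so $\mathbf c_1$ has no curl and vanishes. Then $c_0$ is constant, and zero by parity. With compactness, this proves $1-G\ge c$.

### B. Upper bound

We use an exponential weight in the manner of Agmon [16]. Fix a small $\delta>0$ and let $R=(1-\delta)R_\lambda$.

By (12) or (13), the function $V=(1+\delta)\lambda\,1_{A<R}/\bar\nu$ stays below some $v_0<1$ and tends to zero pointwise as $\lambda\to0$. Suppose that $\|\Phi_\lambda\|_0=1$ and that $\Phi_\lambda$ converges weakly to $\Phi$. Compactness of $G$ gives
$$
\limsup\,\langle\Phi_\lambda,(G+V)\Phi_\lambda\rangle_0\le(1-c)\|\Phi\|_0^2+v_0(1-\|\Phi\|_0^2)\le\max(1-c,v_0).
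$$
Therefore $\bar I\ge c'\bar\nu+(1+\delta)\lambda1_{A<R}$ for small $\lambda$, with $c'>0$.

For $0<\beta<1$, let $W=e^{-\beta A^2/4}$ on $A_1<A<R$, continued as a constant on either side. The quantity $|W(A)/W(A')-1|$ vanishes when $A,A'<A_1$, and is always at most $\sum_\pm e^{\pm\beta(A^2-A'^2)/4}$. By (19), $WGW^{-1}-G$ has norm $O(1/A_1)$, uniformly in $R$. For a large fixed $A_1$ we thus have
$$
\mathrm{Re}\langle W\Phi,W\bar I\Phi\rangle\ge(1+\delta)\lambda\,\|1_{A<R}W\Phi\|^2 .
$$

Apply this to unit vectors in the range of $E_\lambda$, and put $J=\|WE_\lambda\|$. The left side is at most $\lambda J^2$, so $J^2\le J^2/(1+\delta)+W(R)^2$. Consequently
$$
M(\lambda)\le J^2\|W^{-1}b\|^2\le Ce^{-\beta R^2/2}. \tag{20}
$$
Letting $\beta\to1$ and $\delta\to0$ proves the upper bound in (14).

### C. A criterion for the lower bound

We must exclude that atoms scattered into the slow orbits cancel the signal placed there initially. From now on $R=R_\lambda$. Suppose that along some sequence $\lambda\to0$
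$$
M(\lambda)\le e^{-(1+2\delta)R^2/2} \tag{21}
$$
with $0<\delta<1$. We derive a contradiction.

For $|\zeta|<1$ and $\eta=|\mathrm{Im}\,\zeta|>0$, the function $\psi=(\bar I-\lambda\zeta)^{-1}b$ obeys
$$
\psi=\psi_0+gG\psi,\qquad\psi_0=\frac b{\bar\nu-\lambda\zeta},\qquad g=\frac{\bar\nu}{\bar\nu-\lambda\zeta},\qquad|g|\le\frac1\eta . \tag{22}
$$
The spectral theorem and (20) give $\|\psi\|\le C/\eta$ in a nonresonant trap and $\|\psi\|\le\lambda^{-o(1)}/\eta$ in a resonant one.

We shall construct vectors $\chi_\lambda$ such that, with $f_\lambda(\zeta)=\langle\chi_\lambda,\psi\rangle$,
$$
\|\chi_\lambda\|\le\lambda e^{(1+\delta)R^2/4},\qquad|f_\lambda(\zeta)|\le e^{C/\eta^2}\quad\text{for }\eta\ge R^{-1/2}. \tag{23}
$$
*Under (21) and (23), a subsequence of $f_\lambda$ converges at nonreal $\zeta$ to a function holomorphic in the whole unit disk.*

To prove this, define $\tilde f_\lambda$ by replacing $b$ with $(1-E_\lambda)b$ in $\psi$. This function is holomorphic in the disk, and
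$$
|f_\lambda-\tilde f_\lambda|\le\frac{\|\chi_\lambda\|M(\lambda)^{1/2}}{\lambda\eta}\le\frac{e^{-\delta R^2/4}}\eta .
$$
For $\eta<R^{-1/2}$ we use instead $|\tilde f_\lambda|\le\|\chi_\lambda\|/\lambda\eta$. Together these bounds give $|\tilde f_\lambda|\le e^{C/\eta^4}$ throughout the disk.

Levinson's theorem [17] states that the functions holomorphic in a rectangle symmetric about the real axis, and bounded by $H(|\mathrm{Im}\,\zeta|)$, form a normal family if $H\ge e$ is decreasing and $\int_0\ln\ln H(\eta)\,d\eta<\infty$. Our bound meets this condition, and the assertion follows.

In each type of trap we now find $\chi_\lambda$ for which the limit is singular inside the disk. The weighted norms of $\psi$ used below are finite. Indeed, for fixed $\lambda,\zeta$ and large $A_*$, the operator $gG1_{A>A_*}$ is a contraction both in $\|\cdot\|_0$ and in the weighted norm, by (19) or (25). The other terms of (22) have finite weighted norm, and the two Neumann series coincide.

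### D. Resonant traps

Choose $0<\beta<1$ and $\mu_1$ such that $\mu_0\equiv1+(1-\beta)\alpha<\mu_1<2$. Then
$$
n(x)\equiv\|1_{\bar\nu\le x}\,b\|_\beta^2=x^{\mu_0+o(1)}\qquad(x\to0).
$$
The upper estimate follows from $A\ge R_x$. For the lower one, integrate over a shell at $A=(1+\epsilon)R_x$, within an open cone of orbits close to the maximum in (13).

We replace each $\lambda$ in (21) by twice the point at which $n(x)x^{-\mu_1}$ is maximal on $x\ge\lambda^{1+\epsilon}$. The new value is $\lambda^{1+\epsilon+o(1)}$, so for small $\epsilon$ (21) still holds with a smaller $\delta$. With $n_\lambda=n(\lambda/2)$ we now have $n(x)\le n_\lambda(2x/\lambda)^{\mu_1}$ for $x\ge\lambda/2$. Thus
$$
\|\psi_0\|_\beta^2\le\frac4{\eta^2}\int\frac{dn(x)}{(x+\lambda)^2}\le\frac{Cn_\lambda}{\lambda^2\eta^2}.
$$

We have $|g|\le2$ unless $\bar\nu<2\lambda$, in which case $A\ge R/2$. For $\eta\ge R^{-1/2}$ this gives $|g|\le C(1+A)$. By (19), for any $\epsilon'>0$,
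$$
\|\psi-\psi_0\|_\beta\le C\|\psi/(1+A)\|_\beta\le\epsilon'\|\psi\|_\beta+C_{\epsilon'}\|\psi\| .
$$
Since $n_\lambda^{1/2}/\lambda$ diverges as a power of $1/\lambda$, it follows that $\|\psi-\psi_0\|_\beta=o(1)\,n_\lambda^{1/2}/\lambda\eta$.

Let $\Omega$ be the set on which $\bar\nu\le\lambda/2$ and $A^2\le(1+\delta)R^2$. It carries a fraction $1-o(1)$ of $n_\lambda$. Take
$$
\chi_\lambda=\lambda n_\lambda^{-1}\,\bar\nu\,e^{\beta A^2/2}\,1_\Omega\,b .
$$
Then
$$
\|\chi_\lambda\|^2/\lambda^2\le\lambda e^{\beta(1+\delta)R^2/2}/n_\lambda=e^{[1+\beta\delta+o(1)]R^2/2},
$$
$$
f_\lambda(\zeta)=\int_0^{1/2}\frac{d\varsigma_\lambda(x)}{x-\zeta}+\frac{o(1)}\eta ,
$$
where $\varsigma_\lambda$ is a positive measure whose mass tends to one. Thus (23) holds.

Every subsequential limit of $f_\lambda$ is the Cauchy transform of a probability measure on $[0,1/2]$. Its integral around $|\zeta|=3/4$ is $-2\pi i$, so it is not holomorphic in the disk. This contradicts (21).

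### E. Nonresonant traps

Here the term $gG\psi$ is not small. Put $\mathbf r=(A_x,A_y,A_z)/R$ and $\psi=(b/|b|)(R^2/\lambda)Y(\mathbf r)$, and let $G$ act on $Y$ accordingly. Equation (22) becomes
$$
Y=\frac{Y_0}{\ell_R-\zeta}+gGY,\qquad Y_0=\frac{r_xr_y}2,\qquad\ell_R\equiv\frac{\bar\nu}\lambda\to\ell=\frac{3^{-3/2}}{r\,r_xr_yr_z}. \tag{24}
$$
We use the norm
$$
\|Y\|_R^2=\int_{r_j>0}d^3r\;r_xr_yr_z\,\ell_R\,(R^{-2}+r^2)^{-13/2}e^{-Kr^2}|Y|^2,\qquad K=C_1/\eta^2 .
$$
It is proportional to $\langle\bar\nu|Y|^2\tilde U/U_\beta\rangle$ with $\beta=2K/R^2$, and $\beta\to0$ uniformly for $\eta\ge R^{-1/2}$.

For large $R$ we have $|g|^2\hat GU_\beta\le3.1\,U_\beta$ everywhere. For $r\le1/4$ this holds because $\ell_R\ge250$, while Jensen's inequality and (16) at $\beta=1/2$ give $\hat GU_\beta\le3C^{2\beta}U_\beta$. For $r>1/4$, (16) bounds the ratio by $8C/K\eta^2$, which is below one for large $C_1$.

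By (17), $\hat G\tilde U\le0.31\,\tilde U$ beyond some fixed $A_0$. Equation (18) therefore yields
$$
\|gG1_{A>A_0}\|_R^2\le0.97,\qquad\|gG\|_R\le C . \tag{25}
$$

From (12) and the formula preceding it, $r_xr_yr_z\ell_R\le C/r$ and $1/\ell_R\le C(R^{-2}+r^2)^2$. The source in (24) thus has norm at most $C/\eta$. In the region $A<A_0$, the bound $\|\psi\|\le C/\eta$ gives
$$
\|1_{A<A_0}Y\|_R^2\le C\,R^{-12}\,R^{13}\,R^{-2}/\eta^2=C/R\eta^2 . \tag{26}
$$
The three powers come from $(\lambda/R^2)^2$, the weight and the measure. Equations (24)–(26) imply $\|Y\|_R\le C/\eta$.

On the diagonal $\ell=r^{-4}$. We can therefore choose a small ball $\mathcal B$ inside the octant on which $r^2<1+\delta$ and $\ell\le\ell_0<1$. Define $\chi_\lambda$ by
$$
f_\lambda(\zeta)=\int_{\mathcal B}Y\,d^3r .
$$
Then $|\chi_\lambda|=\lambda R^{-5}e^{A^2/2}/A_xA_yA_z$ on $R\mathcal B$, and (23) holds.

To find the limit of $f_\lambda$, let $X(\mathbf r)$ be continuous with compact support in the open octant. As $R\to\infty$, collisions occur at $q=O(1)$, where $|p_j|\sim A_j$, and the partner is at rest on the scale $R$. Hence $GX\to G_\infty X$ pointwise. Here $G_\infty X(\mathbf r)$ is twice the mean of $X$ over the sphere with diameter $[0,\mathbf r]$, with $X$ continued as odd in $r_x$ and $r_y$ and even in $r_z$.

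The convergence also holds in norm, by dominated convergence. Indeed $|GX|\le3\max|X|$, and $GX=O(e^{-cR^2})$ near $r=0$, where a fast partner is required. Thus (25) passes to the limit, and the limiting form of (24) has a unique solution $Y_\infty$ of finite norm.

Approximate $Y_\infty$ to within $\epsilon$ by such an $X$. Then $X$ solves (24) with an error $O(\epsilon)+o(1)$, and (25) and (26) give $\|Y-X\|_R\le C\epsilon+o(1)$. Therefore $f_\lambda\to\int_{\mathcal B}Y_\infty\,d^3r$ at each nonreal $\zeta$.

Consider now the series
$$
Y_\infty=\sum_{n\ge0}\zeta^nY_{n+1},\qquad Y_n=(1-G_\infty)^{-1}\ell^{-1}Y_{n-1}, \tag{27}
$$
in which $Y_n$ is homogeneous of degree $4n+2$. On a homogeneous function $r^dh(\mathbf n)$, with $\mathbf n=\mathbf r/r$,
$$
G_\infty(r^dh)=r^d\,\frac2\pi\int d^2n'\,(\mathbf n\cdot\mathbf n')_+^{d+1}\,h(\mathbf n') .
$$
The kernel has total mass $4/(d+2)$, which is at most $1/2$ for $d\ge6$. Since $1/\ell\le r^4$, we get $|Y_n|\le2^nr^{4n+2}$. For $r<2$ and $|\zeta|<1/64$ the series converges, has finite norm and solves the limiting equation. The operator $G_\infty$ involves only smaller radii, so uniqueness holds on this ball, and (27) is justified there.

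Folded onto the positive octant, the angular kernel is proportional to
$$
\sum_{\epsilon_x,\epsilon_y,\epsilon_z=\pm1}\epsilon_x\epsilon_y\,\big(\epsilon_xn_xn_x'+\epsilon_yn_yn_y'+\epsilon_zn_zn_z'\big)_+^{d+1}.
$$
This is nonnegative. Indeed, any convex function $\varphi$ satisfies
$$
\varphi(z+x+y)+\varphi(z-x-y)\ge\varphi(z+x-y)+\varphi(z-x+y)\qquad(x,y\ge0).
$$
Scattered atoms therefore add to the signal at every order in $\zeta$, and $Y_n\ge\ell^{-n}Y_0$.

The Taylor coefficients of $\int_{\mathcal B}Y_\infty\,d^3r$ are then at least $c\,\ell_0^{-n}$, so its radius of convergence is at most $\ell_0<1$. The limit of $f_\lambda$ cannot be holomorphic in the unit disk. This contradicts (21) and completes the proof of (14) and (15).

## VI. Comparison with experiment

The trap of Ref. [2] had $\omega_x=2\omega_y$. We treat $\omega_z$ as incommensurate with these frequencies, so the maximum in (13) has $A_z=0$. The transverse orbits are $q_x=A_x\cos(2\theta+\theta_0)$ and $q_y=A_y\cos\theta$.

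While $|\cos\theta|\le1/2$, the phase $2\theta+\theta_0$ sweeps a closed interval of length $2\pi/3$. This interval contains a point at which $|\cos(2\theta+\theta_0)|\le1/2$, so every orbit reaches $q^2\le A^2/4$. For $\theta_0=0$ and $A_y^2=2A_x^2$,
$$
q^2=A_x^2\big[(\cos2\theta+\tfrac12)^2+\tfrac34\big]\ge A^2/4 .
$$
Hence $\alpha=4$, and $F(t)=(t/\tau)^{-4+o(1)}$ in this geometry.

We do not claim that this tail is visible in existing data. Equation (15) takes $\tau\to\infty$ before $t/\tau\to\infty$. It requires collisions to be slow even compared with the axial motion, and it concerns small amplitudes that anharmonicity would readily mask. The more accessible prediction is (11): for a unitary gas that is nearly collisionless along all three axes, the area under the envelope exceeds that of $e^{-t/4\tau}$ by at least one sixth.

On the hydrodynamic side, (8) is proved for a fixed number of cycles, and not for times of order $1/\Gamma$. The parameters used in Ref. [3] give $\omega_h\tau_0\approx0.56\,(T/T_F)^2$. The logarithm in (6) is then only about 3 at $T=0.3\,T_F$, so subleading terms should matter. The inequality (5) holds throughout the crossover, and agrees in sign with the corrections found in Refs. [6,7].

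Like Ref. [3], our treatment omits Pauli blocking, mean fields and superfluidity.

## VII. Conclusion

We have determined the limiting damping laws of the scissors mode from the untruncated Boltzmann equation of a classical gas. Both differ from those of the moment method. The hydrodynamic damping carries a factor $[\ln(1/\omega_h\tau)]^{3/2}$. Near the collisionless limit the signal contains arbitrarily small relaxation rates, with weights set by the orbits that collide least. Its envelope is a stretched exponential for rationally independent trap frequencies and a power law otherwise. In both cases the leading asymptotic form is explicit and independent of the scattering length.
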